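\documentclass[oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[paper=a4paper,margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
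\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\vec}[1]{\mathbf{#1}}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ch}{ch}

\title{The terms of the projected Brion formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The projected Brion theorem of Dupraz and Monin decomposes the fibrewise lattice point count of a rational polyhedron $P$ into rational functions, one for each contracted class of vertices. We determine these terms. Each is the generating function of an explicit signed count of lattice points, and as soon as $P$ contains a lattice point no finer grouping is possible. Our main theorem evaluates the terms on the generic fibre of any equivariant flat deformation of the toric variety of $P$. The term of a class is the sum of the localization terms of the fixed components that specialize to it, and so it vanishes if there are none. We deduce the conjecture of Dupraz and Monin that for every string polytope the projected Brion formula is Weyl's character formula term by term. The same holds for every polytope to which a flag variety degenerates equivariantly, and there is an analogue for Demazure modules. It does not hold for every polytope with the right fibre counts.
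\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $P\subseteq\R^n$ be a pointed rational polyhedron and let $\pi\colon\R^n\to\R^m$ be a linear map sending $\Z^n$ into $\Z^m$. Summing $\vec x^{\vec a}$ over the lattice points of $P$ gives a rational function $\varsigma(P;\vec x)$. When $\pi$ has bounded fibres on $P$, the substitution $\pi_*\colon\vec x^{\vec a}\mapsto\vec y^{\pi(\vec a)}$ turns it into the generating function of their lattice point counts. Brion's theorem \cite{Bri88} splits $\varsigma(P;\vec x)$ into the functions of the vertex cones $K_v$, but the substitution may hit their poles. Dupraz and Monin join two vertices when $\pi$ kills an edge between them, and call the resulting connected components \emph{contracted classes}. Their projected Brion theorem \cite[Theorem 3.4]{DM26} says that if $\pi$ kills no unbounded edge, then
\begin{equation}\label{eq:DM}
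 \pi_*\varsigma(P;\vec x)=\sum_S\pi_*\psi_S,\qquad \psi_S:=\sum_{v\in S}\varsigma(K_v;\vec x),
\end{equation}
where $S$ runs over the contracted classes and every $\pi_*\psi_S$ is defined. We call $\pi_*\psi_S$ the \emph{term} of $S$.

This theorem shows that the poles cancel within a class, and it leaves open what remains afterwards. In the examples from representation theory, very often nothing remains. We strengthen the theorem in three steps.

We first find its exact range. Call a class \emph{bounded} if none of its vertices lies on an unbounded edge killed by $\pi$. If $P$ contains a lattice point, then a linear combination of the $\varsigma(K_v;\vec x)$ can be pushed forward if and only if it is a combination of the $\psi_S$ with $S$ bounded (Theorem~\ref{thm:poles}). So the hypothesis on unbounded edges is necessary, and the minimality of the grouping, proved in \cite[Proposition 3.8]{DM26} under an integrality assumption on the edges, holds whenever there is anything to count.

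We then lift \eqref{eq:DM} from rational functions to indicator functions. To a bounded class $S$ we attach an explicit signed sum $\varphi_S$ of tangent cones, whose support has bounded fibres even when the cones do not. Theorem~\ref{thm:series} gives
\[
 \pi_*\psi_S=\sum_{\vec b\in\Z^m}m_S(\vec b)\,\vec y^{\vec b},\qquad
 m_S(\vec b)=\sum_{\vec a\in\Z^n,\ \pi(\vec a)=\vec b}\varphi_S(\vec a),
\]
and the $m_S(\vec b)$ add up to the fibre counts of $P$ when these are finite.

Our main result (Theorem~\ref{thm:main}) evaluates the terms. The map $\pi$ makes an $m$-dimensional torus $T$ act on the toric variety of $P$. Take any $T$-equivariant flat deformation of this variety and its polarization, with generic fibre $(X,\cL)$. Each proper connected component $Z$ of the fixed locus $X^T$ has a localization term $\tau_Z(\cL)\in\Q(\vec y)$. We prove that for every bounded class $S$,
\begin{equation}\label{eq:main-intro}
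 \pi_*\psi_S=\sum_{Z\text{ specializes to }S}\tau_Z(\cL).
\end{equation}
The polyhedron may be unbounded and its vertices need not be integral. The trivial deformation gives back \eqref{eq:DM}. Any other deformation gives new identities, and a class to which no fixed point specializes has term zero.

\begin{example}[A vanishing cone]\label{ex:circuit}
Let $C=\{\vec a\in\R^3: a_3\geq|a_1|+|a_2|\}$ and $\pi(\vec a)=(a_1,a_2)$. The toric variety of $C$ is given by $z_1z_2=w^2=z_3z_4$ in $\mathbb A^5$, where $w$ has weight $0$ and the $z_i$ have nonzero weights. The equations $z_1z_2=w^2$, $z_3z_4=w^2+t$ define an equivariant flat deformation that has no fixed point for $t\neq0$. Hence $\pi_*\varsigma(C;\vec x)=0$. This explains the vanishing computed in \cite[Example 2.8]{DM26}.
\end{example}

\begin{example}[String polytopes]\label{ex:intro-string}
Let $P$ be a string polytope of a dominant weight $\lambda$, with its weight map $\pi$. Dupraz and Monin conjecture \cite[end of Section 4.2]{DM26} that each vertex of weight $\mu\in W\lambda$ is a class by itself, that its term is
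\[
 \sum_{w\in W,\ w\lambda=\mu}\frac{\vec y^{w\lambda}}{\prod_{\alpha>0}(1-\vec y^{-w\alpha})},
\]
and that all other terms are zero. The toric variety of $P$ deforms to a flag variety, whose fixed points are indexed by $W\lambda$. From \eqref{eq:main-intro} we obtain the conjecture for all reductive groups, all reduced words and all dominant weights (Theorem~\ref{thm:string}).
\end{example}

The argument applies to every polytope to which a flag variety or a Schubert variety degenerates equivariantly (Theorem~\ref{thm:flag}). One might hope to drop the degeneration, and to assume only that all dilates of $P$ have the right fibre counts. That statement is false, already for $\mathrm{SL}_3$ (Example~\ref{ex:cube}).

\subsection*{Related work}

For Gelfand--Zetlin polytopes the statement of Example~\ref{ex:intro-string} is a theorem of Makhlin \cite{Mak16}, proved by an induction on the vertex cones. Dupraz and Monin verified it by computer at several weights in types $B_3$ and $C_3$. Monin and Smirnov \cite[Proposition 5.10]{MS26} compare the Brion and Weyl formulas for string polytopes as functions of $\lambda$. Their result concerns the whole sum, and Example~\ref{ex:cube} shows that the whole sum does not determine the terms.

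Before \cite{DM26}, the cancellation of poles was studied by Berline and Vergne \cite{BV12} for simple polytopes, and by Peterson \cite{Pet25} for all polytopes. Peterson's formula has one explicit holomorphic term for each face on which a given functional is constant, and it depends on an inner product. Theorem~\ref{thm:series} is instead a version of the polar decomposition of Lawrence \cite{Law91} and Varchenko \cite{Var87}, which Haase \cite{Haa05} extended to non-simple polytopes. The idea of grouping the terms of the Brianchon--Gram formula comes from that line of work. There the polarizing functional is nonconstant on every edge, whereas ours is constant on all contracted faces.

The tools behind Theorem~\ref{thm:main} are standard. They are Thomason's concentration theorem \cite{Tho92} and specialization in equivariant $K$-theory \cite[Section 5.3]{CG97}. For isolated fixed points, the localization terms of the structure sheaf are the equivariant multiplicities of \cite{AGP21}. For lattice polytopes, it is observed in \cite[Remark 3.9]{DM26} that \eqref{eq:DM} is the localization formula on the toric variety itself. The degenerations used for string polytopes are due to Caldero \cite{Cal02}, see also \cite{AB04}.

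\section{Partial Brion sums and their poles}\label{sec:poles}

\subsection{Transforms and contracted classes}

Throughout, $P\subseteq\R^n$ is a nonempty pointed rational polyhedron of any dimension, $V(P)$ is its vertex set and $\rec(P)$ its recession cone. Faces are nonempty. The tangent cone along a face $F$ is $K_F:=\vec z+\R_{\geq0}(P-\vec z)$, for any $\vec z$ in the relative interior of $F$. An integral affine map $\pi$ is reduced to a linear one by replacing $P$ with $\{1\}\times P$.

We keep the notation of \cite{DM26}, over an arbitrary field $\K$. A formal Laurent series $f$ is \emph{summable} if $qf=p$ for Laurent polynomials $p$ and $q\neq0$, and then $\Phi(f):=p/q$. If $\varphi$ is a linear combination of indicator functions of rational polyhedra, then $\sigma(\varphi;\vec x):=\sum_{\vec a\in\Z^n}\varphi(\vec a)\vec x^{\vec a}$ is summable, and $\varsigma:=\Phi\circ\sigma$. The rational functions that can be pushed forward along $\pi$ form the local ring
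\[
 A_\pi:=\K[\vec x^{\pm1}]_{\ker\pi_*}.
\]
We use three facts.
\begin{enumerate}
\item[(F1)] We have $\varsigma(P;\vec x)=\sum_{v\in V(P)}\varsigma(K_v;\vec x)$, and $\varsigma$ vanishes on polyhedra that contain a line. The function $\varsigma(K_v;\vec x)$ becomes a Laurent polynomial when multiplied by $\prod_{\vec u}(1-\vec x^{\vec u})$, where $\vec u$ runs over the primitive ray directions of $K_v$ \cite[Section 3]{BP99}.
\item[(F2)] If $f$ is summable and its support meets each fibre of $\pi$ in a finite set, then $\pi_*f$ is summable, $\Phi(f)\in A_\pi$, and $\Phi(\pi_*f)=\pi_*\Phi(f)$ \cite[Theorem 2.2]{DM26}.
\item[(F3)] Let $\xi$ be a linear functional, and call a series \emph{$\xi$-proper} if its support meets each half-space $\{\xi\leq c\}$ in a finite set. Then $\Phi$ is injective on summable $\xi$-proper series. Indeed, for nonzero $q$ and $f$ the lowest part of $qf$ with respect to $\xi$ is a product of two nonzero Laurent polynomials.
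\end{enumerate}

\begin{definition}
A face of $P$ is \emph{contracted} if $\pi$ is constant on it. The \emph{contracted classes} are the vertex sets of the connected components of the graph formed by $V(P)$ and the bounded contracted edges. A class is \emph{bounded} if none of its vertices lies on an unbounded contracted edge. The \emph{weight} $\pi(S)$ of a class $S$ is the common image of its vertices.
\end{definition}

The vertices and bounded edges of a pointed polyhedron form a connected graph, and the polyhedron is bounded if all its edges are. So the vertices of a contracted face lie in a single class, and if this class is bounded then so is the face.

\subsection{Poles}

For a function $c\colon V(P)\to\K$ put $\psi_c:=\sum_vc(v)\,\varsigma(K_v;\vec x)$.

\begin{theorem}\label{thm:poles}
If $c$ is constant on each contracted class and zero on each class that is not bounded, then $\psi_c\in A_\pi$. The converse holds if $P$ contains a lattice point, and more generally if $P+\R\vec u$ contains a lattice point for the direction $\vec u$ of each contracted edge.
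\end{theorem}

The first assertion is proved by the argument of \cite{DM26}. For the converse we combine their residue computation with an induction on the dimension.

Let $\vec u\in\Z^n$ be primitive and let $\pi_{\vec u}\colon\R^n\to\R^n/\R\vec u$ be the quotient map, with target lattice $\Z^n/\Z\vec u$. The kernel of $(\pi_{\vec u})_*$ is generated by the irreducible element $1-\vec x^{\vec u}$. By (F1), $\psi_c$ has at most a simple pole along it, and there is no pole exactly when
\[
 \res_{\vec u}\psi_c:=(\pi_{\vec u})_*\bigl((1-\vec x^{\vec u})\psi_c\bigr)
\]
is zero. Orient each edge $e$ parallel to $\vec u$ in the direction $\vec u$, and put $\partial c(e):=c(e^-)-c(e^+)$. Here $e^-$ is the initial and $e^+$ the final endpoint, and a missing endpoint contributes $0$. A functional that exposes $e$ vanishes on $\vec u$. Hence $\pi_{\vec u}(e)$ is a vertex of $\pi_{\vec u}(P)$, and distinct edges give distinct vertices. Let $C_e=\pi_{\vec u}(K_e)$ be the corresponding vertex cone.

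\begin{lemma}[{cf.\ \cite[Lemma 3.7 and Proposition 3.8]{DM26}}]\label{lem:res}
We have $\res_{\vec u}\psi_c=\sum_{e\parallel\vec u}\partial c(e)\,\varsigma(C_e)$.
\end{lemma}

\begin{proof}
A vertex lies on at most one edge parallel to $\vec u$. If it lies on none, its residue is zero by (F1). If $v=e^-$, then $K_v$ meets the fibre of $\pi_{\vec u}$ over each point of $C_e$ in a half-line with direction $\vec u$. So $(1-\vec x^{\vec u})\sigma(K_v;\vec x)$ has exactly one monomial over each lattice point of $C_e$ and no others, and the residue is $\varsigma(C_e)$ by (F2). If $v=e^+$, the same argument for $-\vec u$ and the identity $1-\vec x^{\vec u}=-\vec x^{\vec u}(1-\vec x^{-\vec u})$ give $-\varsigma(C_e)$.
\end{proof}

\begin{lemma}\label{lem:indep}
If $P$ contains a lattice point, then the functions $\varsigma(K_v;\vec x)$, $v\in V(P)$, are linearly independent over $\K$.
\end{lemma}

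\begin{proof}
We use induction on $n$. Suppose that $\psi_c=0$, and let $\vec u$ be the direction of an edge. The polyhedron $\pi_{\vec u}(P)$ has a vertex and contains a lattice point. By Lemma~\ref{lem:res} and the induction hypothesis, $\partial c(e)=0$ for all $e\parallel\vec u$. As this holds for every edge direction, $c$ is a constant $c_0$, and $\psi_c=c_0\,\varsigma(P;\vec x)$ by (F1). The series $\sigma(P;\vec x)$ is nonzero, and it is $\xi$-proper for any $\xi$ positive on $\rec(P)\setminus\{0\}$. So $\varsigma(P;\vec x)\neq0$ by (F3), and $c_0=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poles}]
By (F1) the reduced denominator of $\psi_c$ is a product of factors $1-\vec x^{\vec u}$ for edge directions $\vec u$. Such a factor lies in the prime ideal $\ker\pi_*$ exactly when $\pi(\vec u)=0$. Thus $\psi_c\in A_\pi$ if and only if $\res_{\vec u}\psi_c=0$ for all contracted edge directions. The condition on $c$ says that $\partial c(e)=0$ for all contracted edges, so it is sufficient by Lemma~\ref{lem:res}. If $P+\R\vec u$ contains a lattice point, then so does $\pi_{\vec u}(P)$, and the $\varsigma(C_e)$ are linearly independent by Lemma~\ref{lem:indep}. The condition is then also necessary.
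\end{proof}

\section{The terms as signed fibre counts}\label{sec:series}

Fix a linear functional $\eta$ on $\R^m$ such that $\xi:=\eta\circ\pi$ is constant on an edge of $P$ only if that edge is contracted. This excludes finitely many hyperplanes of functionals. For a contracted class $S$, let $\cA_S$ be the set of faces on which $\xi$ attains its maximum at a vertex in $S$, and define
\[
 \varphi_S:=\sum_{F\in\cA_S}(-1)^{\dim F}\,\one_{K_F}.
\]
If $\xi$ is bounded above on a face, then the face where it is maximal has only contracted edges, and so is contracted. The sets $\cA_S$ therefore partition the faces on which $\xi$ is bounded above.

\begin{example}\label{ex:trapezoid}
Let $P=\Conv\{(0,0),(0,2),(1,0),(1,1)\}$ and $\xi(\vec a)=\pi(\vec a)=a_1$. For $S=\{(0,0),(0,2)\}$, the set $\cA_S$ consists of the two vertices and the edge between them. All three tangent cones have unbounded fibres. Their signed sum $\varphi_S$ equals $1$ on $\{a_1\geq0,\ 0\leq a_2\leq2-a_1\}$, equals $-1$ on $\{2-a_1<a_2<0\}$, and vanishes elsewhere. Its sum over the fibre of an integer $b\geq0$ is $3-b$, and the term of $S$ is $\sum_{b\geq0}(3-b)y^b=(3-4y)/(1-y)^2$.
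\end{example}

\begin{theorem}[Projected polar decomposition]\label{thm:series}
Let $S$ be a bounded contracted class of $P$.
\begin{enumerate}
\item There is an $\varepsilon>0$ such that
\[
 \xi(\vec z)-\xi(S)\geq\varepsilon\,\dist(\vec z,\Conv S)\qquad\text{whenever }\varphi_S(\vec z)\neq0.
\]
In particular, $m_S(\vec b):=\sum_{\vec a\in\pi^{-1}(\vec b)\cap\Z^n}\varphi_S(\vec a)$ is a finite sum for every $\vec b\in\Z^m$.
\item The series $\sum_{\vec b}m_S(\vec b)\vec y^{\vec b}$ is $\eta$-proper and summable, and its rational function is $\pi_*\psi_S$.
\item If $\xi$ is positive on $\rec(P)\setminus\{0\}$, then all classes are bounded, $\one_P=\sum_S\varphi_S$, and
\[
 \#\bigl(P\cap\pi^{-1}(\vec b)\cap\Z^n\bigr)=\sum_Sm_S(\vec b)\qquad\text{for all }\vec b\in\Z^m.
\]
Such an $\eta$ exists whenever $\rec(P)\cap\ker\pi=\{0\}$.
\end{enumerate}
\end{theorem}

The proof uses the following known form of the Brianchon--Gram formula, which we deduce from the classical case of polytopes.

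\begin{lemma}\label{lem:BG}
For a pointed polyhedron $Q$ we have $\one_Q=\sum_F(-1)^{\dim F}\one_{K_F}$, where $F$ runs over the bounded faces of $Q$.
\end{lemma}

\begin{proof}
Fix a point $\vec z$, a functional $h$ positive on $\rec(Q)\setminus\{0\}$, and a number $c$ larger than $h(\vec z)$ and than the values of $h$ at the vertices. Apply the Brianchon--Gram formula to the polytope $Q\cap\{h\leq c\}$. Each bounded face of $Q$ is a face of this polytope, with the same tangent cone. Each unbounded face $F$ gives two faces, of dimensions $\dim F$ and $\dim F-1$, with tangent cones $K_F$ and $K_F\cap\{h\leq c\}$. Their contributions cancel at $\vec z$, and there are no other faces.
\end{proof}

\begin{lemma}\label{lem:halfspace}
Let $\xi'$ be a functional that is nonconstant on every edge of $P$. For a vertex $v$, let $\cA'_v$ be the set of faces on which $\xi'$ attains its maximum at $v$. Then $\varphi'_v:=\sum_{F\in\cA'_v}(-1)^{\dim F}\one_{K_F}$ vanishes on $\{\vec z:\xi'(\vec z)<\xi'(v)\}$.
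\end{lemma}

\begin{proof}
The statement involves only the cone $K_v$, so we may assume that $P=K_v$ and $v=0$. Let $\xi'(\vec z)<0$, let $H$ be the level set of $\xi'$ through $\vec z$, and put $Q:=K_v\cap H$. If $Q$ is empty, then $\cA'_v=\{v\}$ and $\vec z\notin K_v$, as required.

Otherwise the faces of $Q$ are the sets $F\cap H$, where $F$ is a face of $K_v$ with at least one ray on which $\xi'<0$. Such a face of $Q$ has dimension $\dim F-1$ and tangent cone $K_F\cap H$. It is bounded exactly when $\xi'<0$ on all rays of $F$, that is, when $F\in\cA'_v$. By Lemma~\ref{lem:BG}, the faces in $\cA'_v$ other than $v$ contribute $-\one_Q(\vec z)$ to $\varphi'_v(\vec z)$. The vertex contributes $\one_{K_v}(\vec z)=\one_Q(\vec z)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:series}]
(1) Choose $\varepsilon>0$ so that every $\xi'$ with $\|\xi'-\xi\|\leq\varepsilon$ has the same sign as $\xi$ on the direction of each edge that is not contracted. Take such a $\xi'$ that is nonconstant on all edges. We claim that $\cA_S$ is the disjoint union of the $\cA'_v$ for $v\in S$.

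These sets are disjoint because $\xi'$ has at most one maximum on each face. If $F\in\cA'_v$, then $\xi'$ decreases along all edges of $F$ leaving $v$. So $\xi$ does not increase along them, and $F\in\cA_S$. Conversely let $F\in\cA_S$, and let $F_0$ be the face of $F$ where $\xi$ is maximal. It is contracted and its vertices lie in the bounded class $S$, so it is a polytope. Let $v\in S$ maximize $\xi'$ on $F_0$. Then $\xi'$ decreases along the edges of $F_0$ leaving $v$. It also decreases along the other edges of $F$ leaving $v$, because $\xi$ does. Hence $F\in\cA'_v$, which proves the claim.

Now let $\varphi_S(\vec z)\neq0$. As $\varphi_S=\sum_{v\in S}\varphi'_v$, Lemma~\ref{lem:halfspace} gives $\max_{v\in S}\xi'(\vec z-v)\geq0$. By continuity this holds for every $\xi'$ with $\|\xi'-\xi\|\leq\varepsilon$. There is a functional $\zeta$ of norm at most $1$ with $\zeta(\vec z-v)\geq\dist(\vec z,\Conv S)$ for all $v\in S$. Taking $\xi'=\xi-\varepsilon\zeta$ gives the inequality.

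(2) The vertices in $\cA_S$ are those of $S$, and $K_F$ contains a line if $\dim F>0$. So $\varsigma(\varphi_S;\vec x)=\psi_S$ by (F1). By (1) the series $\sigma(\varphi_S;\vec x)$ is $\xi$-proper. Its support therefore has finite fibres, its pushforward is $\eta$-proper, and (F2) applies.

(3) Here no unbounded edge is contracted, and the faces on which $\xi$ is bounded above are the bounded faces. So $\one_P=\sum_S\varphi_S$ by Lemma~\ref{lem:BG}, and we sum over a fibre. Finally, if $\rec(P)\cap\ker\pi=\{0\}$, then the cone $\pi(\rec(P))$ is pointed, and we take a generic $\eta$ in the interior of its dual cone.
\end{proof}

\section{Projected Brion's theorem for deformations}\label{sec:deform}

From now on $\K=\Q$. This loses nothing for vanishing statements. By Theorem~\ref{thm:series} and (F3), a term vanishes over $\Q$ exactly when all the integers $m_S(\vec b)$ do, and then it vanishes over every field.

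\subsection{Local terms}

Put $\oo:=\C\llbracket t\rrbracket$ and let $\F$ be its fraction field. Schemes are separated and of finite type over $\C$, $\F$ or $\oo$. For a split torus $D$ with character lattice $M$ acting on a scheme $Y$, let $G_0^D(Y)$ be the Grothendieck group of equivariant coherent sheaves, a module over $\Z[M]$. We identify representations of $D$ with $M$-graded modules. If $Y$ is proper over a field, the equivariant Euler characteristic is a linear map $\chi(Y,-)\colon G_0^D(Y)\to\Z[M]$.

We use Thomason's concentration theorem \cite[Th\'eor\`eme 2.1]{Tho92} in the following form. Let $M\to M'$ be a homomorphism of lattices, $D'\to D$ the dual homomorphism of tori, and $\pp$ the kernel of $\Z[M]\to\Z[M']$. Then the inclusion $i$ of the fixed locus of $D'$ induces an isomorphism
\begin{equation}\label{eq:thomason}
 i_*\colon G_0^D(Y^{D'})_\pp\xrightarrow{\ \sim\ }G_0^D(Y)_\pp .
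\end{equation}

Let $\TT$ and $T$ be the tori with character lattices $\Z^n$ and $\Z^m$. The map $\pi$ gives a homomorphism $T\to\TT$.

\begin{definition}
Let $Y$ be a $T$-scheme over a field, $\cG$ an equivariant coherent sheaf on $Y$, and $Z$ a proper connected component of $Y^T$. Let $\alpha\in G_0^T(Y^T)_{(0)}$ be the unique class with $i_*\alpha=[\cG]$. The \emph{local term} of $Z$ is
\[
 \tau_Z(\cG):=\chi(Z,\alpha|_Z)\in\Q(\vec y).
\]
\end{definition}

If $Z$ is a smooth rational point of $Y$ with cotangent weights $\vec w_1,\dots,\vec w_d$, and $\cG$ is a line bundle with weight $\mu$ at $Z$, this is the familiar Atiyah--Bott term $\vec y^\mu/\prod_j(1-\vec y^{\vec w_j})$.

Let $\Gamma_P$ be the semigroup of lattice points in the closure of the cone over $\{1\}\times P$. Grade $\C[\Gamma_P]$ by the first coordinate, and put
\[
 X_P:=\Proj\C[\Gamma_P],\qquad\cL_P:=\cO_{X_P}(1).
\]
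The sheaf $\cL_P$ is coherent and $\TT$-equivariant. It need not be invertible when $P$ has nonintegral vertices. The variety $X_P$ is covered by the charts $U_v=\Spec\C[(K_v-v)\cap\Z^n]$, and $\cL_P(U_v)$ has a basis of monomials indexed by $K_v\cap\Z^n$.

The $\TT$-orbits $O_F$ correspond to the faces $F$ of $P$. The closure of $O_F$ consists of the orbits of the faces of $F$, and it is proper exactly when $F$ is bounded. The $\TT$-fixed points $p_v$ correspond to the vertices. The torus $T$ fixes $O_F$ pointwise if $F$ is contracted, and has no fixed point on $O_F$ otherwise. So the connected components of $X_P^T$ are the sets
\[
 Z_S:=\bigcup\,\{O_F: F\text{ is contracted and has its vertices in }S\},
\]
and $Z_S$ is proper exactly when the class $S$ is bounded.

\subsection{Deformations}

Give the monomial $(k,\vec a)\in\Gamma_P$ the degree $(k,\pi(\vec a))\in\N\times\Z^m$.

\begin{definition}\label{def:deformation}
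A \emph{deformation} of $P$ is a finitely generated flat commutative $\oo$-algebra $\cR$, graded by $\N\times\Z^m$, with a graded isomorphism $\cR/t\cR\cong\C[\Gamma_P]$. The $T$-scheme $\cX:=\Proj\cR$ then has special fibre $X_P$. We write $X$ for its generic fibre and $\cL:=\cO_X(1)$. A connected component of $X^T$ \emph{specializes to} a class $S$ if its closure in $\cX$ meets $Z_S$.
\end{definition}

The \emph{weight} of a point $p\in\cX^T$ is $\vec b/k\in\Q^m$, where $(k,\vec b)$, $k>0$, is the degree of any homogeneous element of $\cR$ that does not vanish at $p$. It is well defined, since a local function of nonzero $\Z^m$-degree vanishes at every fixed point. It is locally constant on $\cX^T$, and on $Z_S$ it equals $\pi(S)$.

\begin{example}\label{ex:quadric}
Let $P=\Conv\{(-1,0),(1,0),(0,1)\}$ and $\pi(\vec a)=a_1$. Then $X_P$ is the quadric cone $z_-z_+=z_0^2$ in the projective space with coordinates $z_-,z_0,z_+,s$, of weights $-1,0,1,0$. Deform it to $z_-z_+=z_0^2-t^2s^2$. The generic fibre has two fixed points of weight $0$, given by $z_-=z_+=0$ and $z_0=\pm ts$. Both are smooth with cotangent weights $\pm1$, and both specialize to the vertex $(0,1)$. Their local terms add up to the term of that vertex,
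\[
 \pi_*\frac{1+x_2}{(1-x_1x_2^{-1})(1-x_1^{-1}x_2^{-1})}=\frac{2}{(1-y)(1-y^{-1})}.
\]
\end{example}

\begin{theorem}[Projected Brion's theorem for deformations]\label{thm:main}
Let $\cR$ be a deformation of a pointed rational polyhedron $P$, and let $S$ be a bounded contracted class. Every component $Z$ of $X^T$ that specializes to $S$ is proper, has weight $\pi(S)$, and specializes to no other class. Moreover $\psi_S\in A_\pi$ and
\[
 \pi_*\psi_S=\sum_{Z\text{ specializes to }S}\tau_Z(\cL).
\]
In particular, the term of $S$ is zero if $X$ has no fixed point of weight $\pi(S)$, and the number of bounded classes with nonzero term is at most the number of components of $X^T$.
\end{theorem}

We first identify the term of $S$ on the special fibre, and then move it to the generic fibre.

\begin{lemma}\label{lem:toric}
For a bounded class $S$ we have $\psi_S\in A_\pi$ and $\tau_{Z_S}(\cL_P)=\pi_*\psi_S$.
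\end{lemma}

\begin{proof}
Apply \eqref{eq:thomason} with $D=D'=\TT$ to write
\[
 [\cL_P]=\sum_{v}\beta_v\,[\cO_{p_v}]\quad\text{in }G_0^\TT(X_P)_{(0)},\qquad\beta_v\in\Q(\vec x).
\]
An equivariant coherent sheaf on $U_v$ is a finitely generated $\Z^n$-graded module over the algebra of the pointed semigroup $(K_v-v)\cap\Z^n$. Its Hilbert series is defined and summable, and taking the rational function of this series is a linear map $G_0^\TT(U_v)_{(0)}\to\Q(\vec x)$. The only $\TT$-fixed point of $U_v$ is $p_v$. Restricting the displayed identity to $U_v$ and applying this map gives $\beta_v=\varsigma(K_v;\vec x)$.

Now apply \eqref{eq:thomason} with $D=\TT$ and $D'=T$, so that $\pp$ is the kernel of $\pi_*$ on $\Z[\vec x^{\pm1}]$. We get a class $\alpha\in G_0^\TT(X_P^T)_\pp$ with $i_*\alpha=[\cL_P]$. The map $i_*$ remains an isomorphism after localizing further at $(0)$, so there $\alpha=\sum_v\beta_v[\cO_{p_v}]$. Since $p_v\in Z_S$ exactly when $v\in S$, we obtain
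\[
 \psi_S=\chi(Z_S,\alpha|_{Z_S})\in\Z[\vec x^{\pm1}]_\pp\subseteq A_\pi .
\]
Finally, restricting the action along $T\to\TT$ gives maps $G_0^\TT(-)_\pp\to G_0^T(-)_{(0)}$ that commute with $i_*$ and act on characters by $\pi_*$. They take $\alpha$ to the class that defines $\tau_{Z_S}(\cL_P)$, and hence $\tau_{Z_S}(\cL_P)=\pi_*\psi_S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Separating the class.} Fixed loci commute with base change, so $\cX^T$ has special fibre $X_P^T$ and generic fibre $X^T$. We use \cite[Proposition 5.5.1]{EGA3}: if a scheme is separated and of finite type over a complete Noetherian local ring, then every open subset of its special fibre that is proper over the residue field is the special fibre of an open and closed subscheme that is proper over the ring. This gives an open and closed subscheme $\cZ\subseteq\cX^T$, proper over $\oo$, whose special fibre is $Z_S$.

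Let $Z$ be a component of $X^T$. Its closure is connected, so it is either contained in $\cZ$ or disjoint from it. In the first case it meets $Z_S$, by properness, and it meets no other $Z_{S'}$. So the components that specialize to $S$ are exactly those of the generic fibre $\cZ_\F$. They are proper, and they have weight $\pi(S)$ because the weight is locally constant.

\emph{Restricting to the two fibres.} For a $T$-scheme $\mathcal Y$ over $\oo$ with special fibre $\mathcal Y_0$, define
\[
 \iota^!\colon G_0^T(\mathcal Y)\to G_0^T(\mathcal Y_0),\qquad[\cG]\mapsto[\cG/t\cG]-[\ker(t\colon\cG\to\cG)].
\]
This is well defined by the snake lemma. Let $j^*$ denote restriction to the generic fibre. Both maps are linear over $\Z[\vec y^{\pm1}]$, and both commute with pushforward along closed immersions and with restriction to open subschemes.

By \eqref{eq:thomason} over $\oo$, with $D=D'=T$, there is a class $\alpha\in G_0^T(\cX^T)_{(0)}$ with $i_*\alpha=[\cO_\cX(1)]$. The sections of $\cO_\cX(1)$ over a standard affine chart form a direct summand of a localization of $\cR$. So $t$ acts injectively on this sheaf, with cokernel $\cL_P$. It follows that $i_*\iota^!\alpha=[\cL_P]$ and $i_*j^*\alpha=[\cL]$. By the definition of the local terms,
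\begin{equation}\label{eq:two-fibres}
 \tau_{Z_S}(\cL_P)=\chi\bigl(Z_S,\iota^!(\alpha|_\cZ)\bigr),\qquad
 \sum_{Z\text{ specializes to }S}\tau_Z(\cL)=\chi\bigl(\cZ_\F,j^*(\alpha|_\cZ)\bigr).
\end{equation}

\emph{Conclusion.} We show that $\chi(Z_S,\iota^![\cG])=\chi(\cZ_\F,j^*[\cG])$ for every equivariant coherent sheaf $\cG$ on $\cZ$. Since $T$ acts trivially on $\cZ$, the sheaf $\cG$ is a finite direct sum of sheaves of a single weight, and we may treat these separately and ignore the action. The $\oo$-modules $H^q:=H^q(\cZ,\cG)$ are finitely generated because $\cZ$ is proper. Computing the hypercohomology of the complex $t\colon\cG\to\cG$ in two ways gives
\[
 \chi(Z_S,\iota^![\cG])=\sum_q(-1)^q\bigl(\dim_\C H^q/tH^q-\dim_\C\ker(t|_{H^q})\bigr)
 =\sum_q(-1)^q\operatorname{rank}_\oo H^q .
\]
The last sum is $\chi(\cZ_\F,j^*[\cG])$ by flat base change. By linearity the two quantities in \eqref{eq:two-fibres} are equal, and Lemma~\ref{lem:toric} finishes the proof.
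\end{proof}

\section{Weyl's character formula term by term}\label{sec:weyl}

\subsection{Degenerations of flag varieties}

Let $P$ be a rational polytope and $R$ a commutative $\C$-algebra graded by $\N\times\Z^m$. We say that $R$ \emph{degenerates to} $P$ if $P$ has a deformation $\cR$ with $\cR[t^{-1}]\cong R\otimes_\C\F$ as graded algebras.

Let $G$ be a connected complex reductive group with maximal torus $T$, weight lattice $\Z^m$ and Weyl group $W$. For a dominant weight $\lambda$ let $V_\lambda$ be the irreducible representation, and let $Y_\lambda\subseteq\mathbb P(V_\lambda)$ be the orbit of the highest weight line. Let $Y\subseteq Y_\lambda$ be a $T$-stable closed subvariety, with homogeneous coordinate ring $R(Y)$. The part of degree $k$ of this ring is a quotient of $V_{k\lambda}^*$. We give its vectors of weight $-\vec b$ the degree $(k,\vec b)$, and put
\[
 \ch_k(Y):=\sum_{\vec b}\dim R(Y)_{(k,\vec b)}\,\vec y^{\vec b}.
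\]
This is the character of $V_{k\lambda}$ if $Y=Y_\lambda$, and that of a Demazure module if $Y$ is a Schubert variety.

\begin{theorem}\label{thm:flag}
Suppose that $R(Y)$ degenerates to a rational polytope $P$.
\begin{enumerate}
\item Every contracted class of $P$ whose weight is not in $W\lambda$ has term $0$.
\item For $\mu\in W\lambda$, the fibre $P\cap\pi^{-1}(\mu)$ is either empty or a single integral vertex $q_\mu$, which is then a contracted class by itself.
\item There are unique $c_\mu\in\Q(\vec y)$ with $\ch_k(Y)=\sum_{\mu\in W\lambda}c_\mu\,\vec y^{k\mu}$ for all $k\geq1$, and the term of $q_\mu$ is $c_\mu\vec y^\mu$.
\end{enumerate}
\end{theorem}

\begin{proof}
The fixed points of $Y_\lambda$ are the weight lines of the $\mu\in W\lambda$, and the point of $\mu$ has weight $\mu$. The same is true after extending scalars to $\F$. So (1) follows from Theorem~\ref{thm:main}.

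The part of $\cR$ of $\N$-degree zero lies between $\oo$ and $\F$ and is nonzero modulo $t$, so it is $\oo$. The graded pieces of $\cR$ are therefore finite free $\oo$-modules, and
\begin{equation}\label{eq:character}
 \ch_k(Y)=\pi_*\sigma(kP;\vec x)\qquad\text{for all }k\geq1.
\end{equation}
Hence $\pi(P)\subseteq\Conv(W\lambda)$. Each $\mu\in W\lambda$ is a vertex of $\Conv(W\lambda)$, so the fibre over $\mu$ is empty or a face of $P$. The weight $k\mu$ has multiplicity one in $V_{k\lambda}$, so every dilate of this face has at most one lattice point, and the face is a vertex. If it exists, then $R(Y)_{(k,k\mu)}\neq0$ for some $k\geq1$. Since $R(Y)$ is generated in degree one and $\mu$ is extremal, this forces $R(Y)_{(1,\mu)}\neq0$. So the vertex is integral by \eqref{eq:character}. It is a class by itself because a class lies in one fibre. This proves (2).

For (3), put $c_\mu:=\pi_*\varsigma(K_{q_\mu}-q_\mu;\vec x)$ if $q_\mu$ exists, and $c_\mu:=0$ otherwise. The vertex $kq_\mu$ of $kP$ then has term $c_\mu\vec y^{k\mu}$. The $k$-th Veronese subalgebra of $\cR$ is a deformation of $kP$ with the same generic fibre, whose fixed points now have weights in $kW\lambda$. So all other terms of $kP$ vanish, and \eqref{eq:character} and \eqref{eq:DM} give $\ch_k(Y)=\sum_\mu c_\mu\vec y^{k\mu}$. The $c_\mu$ are unique by Vandermonde's determinant, as the $\vec y^\mu$ are distinct nonzero elements of $\Q(\vec y)$.
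\end{proof}

Degenerations are usually produced from a basis with triangular multiplication. The following lemma is Caldero's argument \cite[Section 3.2]{Cal02}, which we repeat in order to keep track of the grading.

\begin{lemma}\label{lem:basis}
Let $P$ be a rational polytope and $\prec$ a total order on $\Z^{n+1}$ compatible with addition. Suppose that $R$ has a basis $(f_\gamma)_{\gamma\in\Gamma_P}$, with $f_{(k,\vec a)}$ homogeneous of degree $(k,\pi(\vec a))$, such that
\[
 f_\gamma f_\delta\in f_{\gamma+\delta}+\operatorname{span}\{f_\beta:\beta\prec\gamma+\delta\}\qquad\text{for all }\gamma,\delta\in\Gamma_P.
\]
Then $R$ degenerates to $P$.
\end{lemma}

\begin{proof}
Let $\gamma_1,\dots,\gamma_r$ be nonzero generators of $\Gamma_P$, and let $B=\C[z_1,\dots,z_r]$ with $z_i$ of $\Gamma_P$-degree $\gamma_i$. The map $B\to R$, $z_i\mapsto f_{\gamma_i}$, preserves the $\N\times\Z^m$-grading. It sends a monomial of $\Gamma_P$-degree $\gamma$ to $f_\gamma$ plus lower terms. As each graded piece of $R$ is finite-dimensional, the map is surjective. Let $I$ be its kernel.

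The kernel $J$ of $B\to\C[\Gamma_P]$ is generated by finitely many $\Gamma_P$-homogeneous binomials. By triangularity, each of them, of degree $\gamma$ say, becomes an element of $I$ after adding monomials of degrees $\beta\prec\gamma$. No nontrivial nonnegative integer combination of the finitely many differences $\gamma-\beta\succ0$ is zero. So some integral functional $h$ is positive on all of them. For the weights $h(\gamma_i)$, the initial ideal of $I$ contains $J$, and it equals $J$ because the Hilbert functions agree. The Gr\"obner family of $I$ for these weights is flat over $\C[t]$, has special fibre $B/J$, and is trivialized over $\C[t^{\pm1}]$ by rescaling the variables \cite[Theorem 15.17]{Eis95}. It is graded by $\N\times\Z^m$ since $I$ is. Its base change to $\oo$ is the required deformation.
\end{proof}

\subsection{String polytopes}

Let $\mathbf i=(i_1,\dots,i_N)$ be a reduced word of the longest element of $W$. Let $\Delta_{\mathbf i}(\lambda)\subseteq\R^N_{\geq0}$ be Littelmann's string polytope \cite{Lit98}, with the weight map $\pi(\vec a)=\lambda-\sum_ja_j\alpha_{i_j}$. For $0\leq\ell\leq N$, let $\Delta_{\mathbf i}^\ell(\lambda)$ be its face $a_{\ell+1}=\dots=a_N=0$, and let $Y^\ell\subseteq Y_\lambda$ be the Schubert variety of $s_{i_1}\cdots s_{i_\ell}$.

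We need two results on the dual canonical basis of $R(Y_\lambda)=\bigoplus_kV_{k\lambda}^*$. First, the string parametrization indexes this basis by the lattice points of the polytopes $k\Delta_{\mathbf i}(\lambda)$, compatibly with weights. The multiplication then satisfies the rule of Lemma~\ref{lem:basis} for the lexicographic order \cite[Section 2.3]{Cal02}, \cite[Section 1]{AB04}. Second, the ideal of $Y^\ell$ is spanned by the basis vectors whose index lies outside the dilates of $\Delta^\ell_{\mathbf i}(\lambda)$ \cite[Sections 1.8 and 2.4]{Cal02}. So the rule passes to the quotient $R(Y^\ell)$, and this ring degenerates to $\Delta^\ell_{\mathbf i}(\lambda)$.

\begin{theorem}\label{thm:string}
Let $G$, $\mathbf i$ and the dominant weight $\lambda$ be arbitrary. For each $\mu\in W\lambda$, the string polytope $\Delta_{\mathbf i}(\lambda)$ has a unique point $q_\mu$ of weight $\mu$. It is a vertex and a contracted class by itself, and its term is
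\begin{equation}\label{eq:weyl-term}
 \sum_{w\in W,\ w\lambda=\mu}\frac{\vec y^{w\lambda}}{\prod_{\alpha>0}(1-\vec y^{-w\alpha})}.
\end{equation}
Every other contracted class has term $0$.

The same holds for the face $\Delta^\ell_{\mathbf i}(\lambda)$ and those $q_\mu$ that lie on it, with \eqref{eq:weyl-term} replaced by
\begin{equation}\label{eq:demazure-term}
 \sum_{\epsilon\in\{0,1\}^\ell,\ w_\ell\lambda=\mu}\frac{\vec y^{\mu}}{\prod_{j=1}^\ell(1-\vec y^{-w_j\alpha_{i_j}})},
 \qquad\text{where }w_j:=s_{i_1}^{\epsilon_1}\cdots s_{i_j}^{\epsilon_j}.
\end{equation}
\end{theorem}

\begin{proof}
Theorem~\ref{thm:flag} applies, and it remains to read off the $c_\mu$. For $Y=Y_\lambda$, every $\mu\in W\lambda$ is a weight of $V_\lambda$, so $q_\mu$ exists. Weyl's formula
\[
 \ch_k(Y_\lambda)=\sum_{w\in W}\frac{\vec y^{kw\lambda}}{\prod_{\alpha>0}(1-\vec y^{-w\alpha})}
\]
and the uniqueness of the $c_\mu$ give \eqref{eq:weyl-term}. For $Y=Y^\ell$, Demazure's formula \cite{Kas93} says that $\ch_k(Y^\ell)=D_{i_1}\cdots D_{i_\ell}(\vec y^{k\lambda})$, where $D_if=(1+s_i)\bigl(f/(1-\vec y^{-\alpha_i})\bigr)$. Expanding gives
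\[
 \ch_k(Y^\ell)=\sum_{\epsilon\in\{0,1\}^\ell}\frac{\vec y^{kw_\ell\lambda}}{\prod_{j=1}^\ell(1-\vec y^{-w_j\alpha_{i_j}})},
\]
and \eqref{eq:demazure-term} follows in the same way.
\end{proof}

The existence of the vertices $q_\mu$ was already noted in \cite[Section 1]{AB04}. The evaluation of the terms is what completes the proof of the conjecture. Together with Theorem~\ref{thm:series}, it also makes Kostant's multiplicity formula a statement about signed lattice point counts. Let $\rho$ be half the sum of the positive roots, and let $\wp(\beta)$ be the number of ways to write $\beta$ as a sum of positive roots.

\begin{corollary}\label{cor:kostant}
Let $\eta$ be as in Section~\ref{sec:series} for $P=\Delta_{\mathbf i}(\lambda)$, and negative on the positive roots. If $S=\{q_\mu\}$, then
\[
 m_S(\vec b)=\sum_{w\in W,\ w\lambda=\mu}\det(w)\,\wp\bigl(w(\lambda+\rho)-\rho-\vec b\bigr).
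\]
For every other contracted class $S$ and every $\vec b$ we have $m_S(\vec b)=0$.
\end{corollary}

\begin{proof}
The summand of $w$ in \eqref{eq:weyl-term} equals $\det(w)\,\vec y^{w(\lambda+\rho)-\rho}/\prod_{\alpha>0}(1-\vec y^{-\alpha})$. Its expansion in powers of the $\vec y^{-\alpha}$ is $\eta$-proper. Now use Theorem~\ref{thm:series}(2), Theorem~\ref{thm:string} and (F3).
\end{proof}

\begin{remark}[Other polytopes]
Nothing in Theorem~\ref{thm:flag} is special to string polytopes. Suppose that $R(Y_\lambda)$ has a valuation with one-dimensional leaves and value semigroup $\Gamma_P$, and that $\pi$ recovers the weight of a weight vector from its value. A suitably normalized basis of weight vectors with distinct values then satisfies Lemma~\ref{lem:basis}. So the first half of Theorem~\ref{thm:string} holds for the Newton--Okounkov body $P$. Examples of such bodies are the FFLV polytopes in types $A$ and $C$ \cite{FFL17}.
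\end{remark}

Finally, the degeneration in Theorem~\ref{thm:flag} cannot be replaced by its numerical consequence \eqref{eq:character}.

\begin{example}[A cube]\label{ex:cube}
Let $G=\mathrm{SL}_3$ and $\lambda=\rho=\alpha_1+\alpha_2$. Take $P=[0,1]^3$ and
\[
 \pi(\vec a)=\rho-a_1\alpha_1-a_2\alpha_2-a_3(\alpha_1+\alpha_2).
\]
By Weyl's character and denominator formulas, the character of $V_{k\rho}$ is
\[
 \vec y^{k\rho}\prod_{\alpha>0}\bigl(1+\vec y^{-\alpha}+\dots+\vec y^{-k\alpha}\bigr).
\]
So for every $k$, the cube $kP$ has the same fibre counts as the string polytopes of $k\rho$. No edge of $P$ is contracted, and each vertex is a class. The vertices $(1,1,0)$ and $(0,0,1)$ have weight $0\notin W\rho$, and their terms are
\[
 \frac{\vec y^{-\rho}}{\prod_{\alpha>0}(1-\vec y^{-\alpha})}\qquad\text{and}\qquad
 -\frac{\vec y^{-\rho}}{\prod_{\alpha>0}(1-\vec y^{-\alpha})}.
\]
They cancel each other, but neither is zero. Thus the fibre counts of all the dilates of a polytope do not determine the terms of its projected Brion formula.
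\end{example}

\end{document}
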